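\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\KeyGen}{\mathsf{KeyGen}}
\newcommand{\Sign}{\mathsf{Sign}}
\newcommand{\Agg}{\mathsf{Agg}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Hash}{\mathsf{Hash}}
\newcommand{\Eval}{\mathsf{Eval}}

\title{Signatures Do Not Aggregate in Pairing-Free Generic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2003, Boneh, Gentry, Lynn and Shacham introduced \emph{aggregate signatures}, which work in three steps:
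\begin{itemize}
\item \textbf{I}: Each of $n$ signers generates a key and signs a message, without interaction.
\item \textbf{II}: An untrusted aggregator compresses the $n$ signatures into one string $U$.
\item \textbf{III}: A verifier who has only the keys, the messages and $U$ checks that everybody signed.
\end{itemize}
With pairings, the length of $U$ can be independent of $n$. It has remained open whether a scheme that uses only an ordinary group and a hash function, both as black boxes, can achieve even sublinear length.

We show that it cannot. In Shoup's generic group model, with a random oracle and hashing into the group, every efficient scheme that withstands $2^{\lambda}$ queries has aggregates of $\Omega(n\lambda)$ bits. Concatenating Schnorr signatures is therefore optimal up to a constant factor. Security against polynomially many queries already requires $\omega(n\log\lambda)$ bits. The bounds allow adaptive queries, arbitrary use of the bits of group elements, stateful signers and imperfect correctness. They also hold when all signers sign the same message.

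The proof adapts the method that Ko and Weinstein developed for the Multiphase game, with the aggregator as the player who sends short advice about many independent instances.
\end{abstract}

\section{Introduction}

A protocol in which many parties sign must either carry all of their signatures or compress them. Boneh, Gentry, Lynn and Shacham \cite{BGLS03} showed that in a group with a pairing, anyone can compress $n$ independently produced signatures into one group element. Boldyreva \cite{Bol03} obtained the same for signatures on a common message.

In groups without a pairing, the known constructions all give something up. Schnorr multi-signatures are short, but the signers must interact \cite{BN06,NRS21}. Batch arguments give short aggregates \cite{WW22,CGJJZ23}, but they prove statements about the \emph{code} of the verification algorithm. Without interaction and with black-box access alone, ``half-aggregation'' of Schnorr signatures \cite{CGKN21} saves a factor of about two. This leaves a basic question: can some other signature scheme, designed for the purpose, be aggregated to $o(n)$ bits using only group operations and hashing?

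Our main result is a negative answer, with the optimal dependence on both parameters.

\begin{theorem}[Informal]\label{thm:informal}
Consider an aggregate signature scheme for $n$ signers in a generic group of order $2^{\Omega(\lambda)}$ with a random oracle, whose algorithms make $\mathrm{poly}(\lambda)$ queries. If no forger with $2^\lambda$ queries succeeds with probability $1/2$, then the aggregate has $\Omega(n\lambda)$ bits.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. The forger attacks one key and generates the other $n-1$ honestly, so certified keys and proofs of possession do not help. As usual in this model, she is limited in queries and not in computation. The scheme has no trusted setup, and a signer does not need the other signers' keys.

\paragraph{Implications to hash-based and discrete-logarithm schemes.}
We work in Shoup's model \cite{Sho97}, where group elements have random labels that algorithms may hash, split or encrypt. This model captures Schnorr signatures, hash-based signatures and all combinations of the two. It is more permissive than Maurer's model, which has no labels \cite{Zha22}, and it is strong enough to support witness encryption \cite{HS26}. The discrete logarithm and Diffie--Hellman assumptions hold in it. Thus Theorem~\ref{thm:informal} is a barrier to black-box aggregation from any of these assumptions, and from hash functions alone.

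\paragraph{Comparison to previous work.}
The closest result we know is that of Chalkias, Garillot, Kondi and Nikolaenko \cite{CGKN21}. They give evidence that half-aggregation cannot be substantially improved \emph{for Schnorr signatures} when the hash function is a black box. Our bound is for every signature scheme, at the price of an unspecified constant. D\"ottling et al.\ \cite{DHHKSU21} and Catalano et al.\ \cite{CFGG22} rule out purely algebraic signatures in pairing-free groups. Those results cannot extend to Shoup's model, where signatures exist. Barbara, Chiesa and Guan \cite{BCG24} rule out succinct arguments for computations that query a random oracle. This closes one route to aggregation, but does not address aggregation itself. We are not aware of an earlier bound that grows with $n$ for arbitrary schemes in Shoup's model.

The plan of the proof comes from Ko and Weinstein \cite{KW20}. In the Multiphase game, one player sees many independent instances and sends short advice. They control the correlation that the advice creates by conditioning on a random prefix of other instances, and then apply a cut-and-paste argument that tolerates the correlation that remains. We use the same plan, with dimension and counting arguments in place of mutual information.

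Several other tools are also borrowed. Learning heavy queries goes back to Impagliazzo and Rudich \cite{IR89} and Barak and Mahmoody \cite{BM09}, and forging with a resampled signer to \cite{BM07}. Learning linear relations among generic group elements appears in \cite{MMN16,PS16}. The union bound over short advice follows the compression arguments of \cite{GT00,CK18}.

\section{Technical Overview}

Since $U$ is short, it should say almost nothing about a typical signer. One would like to replace that signer by an impostor without the verifier noticing. The difficulty is that a single group equation can involve all the signers at once. For example, let signer $j$ have public key $(g^{a_j},g^{b_j})$ and sign $m$ by revealing $a_j+mb_j$. A random linear combination of these $n$ scalars is short, and it can be checked against all the keys. This scheme breaks after two signatures per key, but it shows that the length of $U$ alone cannot give a proof. We proceed in three steps.

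\medskip\noindent$\bullet$ \textbf{A low-correlation description of the signers.}
We first learn the oracle queries that signers are likely to make. After that they are essentially independent. We then reveal a \emph{random number} of each signer's signatures, and learn what can be learned from them. There are only boundedly many independent linear relations among the group elements of a key, so the next signature is unlikely to reveal a new one. This is the random-prefix step of \cite{KW20}, and it disposes of the example above.

\medskip\noindent$\bullet$ \textbf{Short advice misses a typical signer.}
Suppose that $U$ leads the verifier to a secret query of signer $j$. By the first step, the other signers contribute only known constants to the equation that gets it there. The event therefore concerns signer $j$ alone, and for a fixed $U$ its probability is exponentially small. These probabilities multiply across signers, so $U$ must spend $\Omega(\lambda)$ bits on each signer whose secrets the verifier reaches.

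\medskip\noindent$\bullet$ \textbf{A cut-and-paste forgery.}
The forger samples an impostor that is consistent with everything she has seen. The impostor's discrete logarithms are wrong, so its signature is not valid in the real group. However, the signature implies no new relation on the key. Hence there is a linear map from the impostor's group elements to real ones that fixes the key and preserves every relation the aggregator can notice. The forger runs the aggregator through this map. A verifier that misses the impostor's secrets sees an honest execution.

\section{Preliminaries}

\subsection{The Generic Group Model}

Logarithms are to base two. Fix a prime $p$, a set $S$ of \emph{labels} with $|S|\ge p^2$, and a finite set $D$ of \emph{hash inputs}. The oracle consists of a random injection $\sigma:\F_p\to S$, a random function $h$ from $D$ to strings of a fixed length, and a random function $\eta:D\to\F_p$, all independent. A label is \emph{valid} if it is in the image of $\sigma$. We write $X_w$ for a formal symbol attached to the label $w$. There are two queries:
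\begin{itemize}
\item $\Hash(z)$ returns $h(z)$ and the label $\sigma(\eta(z))$.
\item $\Eval(a_0+\sum_i a_iX_{w_i})$ returns $\sigma(a_0+\sum_i a_i\sigma^{-1}(w_i))$, or $\bot$ if some $w_i$ is invalid.
\end{itemize}
To \emph{check} $w$ is to ask $\Eval(X_w)$. To \emph{test} $e$ is to compare $\Eval(e)$ with $\Eval(0)$ and then forget both labels. The \emph{cost} of an algorithm is the number of occurrences of labels and hash inputs in its queries and answers. Up to a constant factor, this counts group operations and hash calls.

\subsection{The Symbolic Oracle}

Let $\cL$ be the space of affine forms over $\F_p$ in variables $y_z$, $z\in D$. Its elements are \emph{values}, and a \emph{point} is a value or a hash input. A \emph{table} is a list of \emph{entries}, each of which assigns a label to a value or a string to a hash input.

The \emph{symbolic oracle} maintains a table. It answers $\Hash(z)$ with the entries for $z$ and $y_z$. It answers $\Eval(e)$ with $\bot$ if a label in $e$ is missing from the table, and otherwise with the entry for the value of $e$. A missing entry is created with a uniformly random answer. Tests are answered from the values and create no entries. If a label is repeated, its first entry is used. A query other than a test \emph{touches} the entries of its inputs and outputs.

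To \emph{complete} a table with distinct labels, substitute independent uniform scalars for the variables, and choose a uniformly random oracle $(\sigma,h,\eta)$ consistent with the result. Completion fails if two values collide. Completing the empty table gives the real oracle.

\begin{lemma}[After Shoup]\label{lem:sym}
Fix a table with at most $Q$ entries and distinct labels, and an algorithm of cost at most $Q$ that may know the table. Its executions on the completion and on the symbolic oracle started from the table can be coupled to agree, except with probability $O(Q^2/p)$.
\end{lemma}
\begin{proof}
Run the symbolic execution, and substitute the scalars afterwards. There are $O(Q^2)$ nonzero forms that are tested or are differences of values in the table. Each vanishes with probability at most $1/p$. If none does, we obtain an execution on a lazily sampled numeric oracle. This differs from the completion only in drawing labels with replacement and in rejecting labels outside the table. At each step the two differences matter with probability $O(Q/|S|)$ and at most $p/(|S|-2Q)=O(1/p)$, respectively.
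\end{proof}

\subsection{Aggregate Signatures}

A scheme for $n$ signers consists of four algorithms, each of cost at most $q$. $\KeyGen$ outputs a key pair. $\Sign$ receives a secret key and a message, and may be randomized and stateful. $\Agg$ receives $n$ public keys, messages and signatures, and outputs a string $U$ of at most $s$ bits. $\Ver$ receives the keys, the messages and $U$. At the price of a factor of three in $q$, we assume that $\Agg$ and $\Ver$ check every label they have not received from the oracle before using it in any other query.

Fix messages $m_{j,\tau}$ for $j\in[n]$ and $\tau\in[N]$, such that $m_{j,1},\ldots,m_{j,N}$ are distinct for each $j$. Different signers may have the same messages. Suppose that each signer signs its messages in order. The scheme has \emph{correctness $\rho$} if, for every $\tau$, $\Ver$ accepts the aggregate of the $\tau$-th signatures with probability at least $\rho$.

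A \emph{forger} receives one public key and may request signatures under it. She wins if she outputs keys, messages and a string that $\Ver$ accepts, in which the given key is paired with a message she did not request.

\begin{theorem}[Main Theorem]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $0<\eps<1$, $\Gamma\ge2$, $N=\lceil nq/\eps\rceil$ and $Q=(nq\Gamma/\eps)^C$, and assume $p\ge Q^2/\eps$. For every scheme of correctness $\rho$, there is a forger of cost at most $Q$ who requests fewer than $N$ signatures and wins with probability at least
\[
\rho-C\eps-\frac{7\,(s+\log(2/\eps))}{n\log\Gamma}.
\]
\end{theorem}

\section{Lower Bound for Aggregate Signatures}

\paragraph{Notations.}
We fix the following parameters, in order:
\begin{gather*}
r=(N+1)q,\qquad \delta_+=\frac{\eps}{nq},\qquad \delta_-=\frac{\delta_+}{3nq\Gamma},\qquad B=\Big\lceil\frac{nr}{\delta_-\eps}\Big\rceil,\qquad M=r+2B,\\
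\delta_0=\frac{\eps\delta_-}{n^2M},\qquad B_0=\Big\lceil\frac{nr}{\delta_0\eps}\Big\rceil,\qquad M_*=2B_0+nM,\qquad \gamma=\frac{\eps\delta_-}{(nqM_*)^2}.
\end{gather*}
Each of these, and its inverse, is at most a fixed power of $nq\Gamma/\eps$. For large enough $C$, every experiment below therefore has cost at most $Q$, and the error in Lemma~\ref{lem:sym} is $O(\eps)$. We put $L=s+\log(2/\eps)$.

\paragraph{The signers.}
Let $R_j$ be the run that generates the key of signer $j$ and signs all $N$ of its messages. It has cost at most $r$. It gets no labels from outside, so a label that it submits without having received it is valid with probability $O(1/p)$. Up to a total error of $O(\eps)$, we assume that it treats such labels as invalid without asking. Then $R_j$ is a randomized decision tree that asks for the answers at points.

\subsection{A Low-Correlation Process for the Signers}\label{sec:process}

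\paragraph{The common table.}
Start with an empty table $T_0$. Suppose some $R_j$ asks a point outside $T_0$ with probability at least $\delta_0$, given the answers in $T_0$. Then query such a point, giving priority to hash inputs, and repeat. Abort if more than $B_0$ queries are needed.

Let $\cL_0$ be the space of forms in the variables whose hash inputs are in $T_0$. Every form in $\cL_0$ can be evaluated with labels from $T_0$. When no hash input qualifies, every qualifying value lies in $\cL_0$, so the procedure is well defined.

\paragraph{The process of signer $j$.}
Execute $R_j$ on a symbolic oracle started from $T_0$. Let $T_j$ be the table of entries created outside $T_0$, now or later in this process. An \emph{observer} knows $T_0$ and makes queries of her own. An entry of $T_j$ is \emph{public} once she has touched it, and \emph{private} until then. Only entries created by $R_j$ are ever private.

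An \emph{expression} is a form in $\cL_0$ plus a linear combination of symbols $X_w$ for public labels $w$ of $T_j$. It is \emph{forced} if its value is zero with probability one, given the observer's view. The forced expressions form a linear space that can only grow. To \emph{$\beta$-saturate}, the observer repeats the following rules until neither applies. Probabilities are conditioned on her current view.
\begin{enumerate}
\item If an unforced expression is zero with probability at least $\gamma$, test it.
\item Otherwise, if a hash query, a check, or the evaluation of an expression touches a private entry with probability at least $\beta$, make that query.
\end{enumerate}
The observer first receives the public key. For $\tau=1,2,\ldots$ she then $\delta_-$-saturates, receives the $\tau$-th signature, and $\delta_+$-saturates. She aborts if she needs more than $B$ queries under Rule 2, or more than $\lceil nM/(\gamma\eps)\rceil$ tests, in total. Thus $|T_j|\le M$.

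Choose one uniform $t\in[N]$ for all signers, and stop each process at the end of step $t$. Let $Z_j^-$ be the view just before the $t$-th signature is received, and $Z_j^+$ the final view. Let $F_j^-\subseteq F_j^+$ be the corresponding spaces of forced expressions. We write $V_j$ for the entire record of the process, including its hidden part.

\begin{definition}
A \emph{handle} of signer $j$ is a label of $T_j$ that is public in $Z_j^-$ and either was touched by $\KeyGen$, or is the label of $y_z$ for a hash input $z$ public in $Z_j^-$. Let $H_j$ be the span of $\cL_0$ and the symbols of the handles. A label $w$ of $T_j$ is \emph{anchored} if $X_w-e\in F_j^-$ for some $e\in H_j$.
\end{definition}

In the \emph{real experiment}, $T_0$ and the $n$ processes are carried out on one real oracle. The observers follow the strategies just defined, and abort on an impossible view. Then $\Agg$ and $\Ver$ are run on the $t$-th signatures.

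In the \emph{ideal experiment}, the $n$ processes use independent symbolic oracles started from $T_0$. Then $\Agg$ and $\Ver$ are run on the completion of the union of the tables. The ideal experiment \emph{fails} if there is an abort, a repeated label, a failed completion, or an \emph{overlap}, meaning a point that lies in two of $T_1,\ldots,T_n$. Given $t$, $T_0$ and the views, the records $V_1,\ldots,V_n$ are independent.

\begin{lemma}\label{lem:process}
The ideal experiment has the following properties.
\begin{enumerate}
\item[(a)] Except with probability $O(\eps)$, it does not fail and, under a suitable coupling, has the same queries and answers as the real experiment. This remains true if one process is stopped at $Z_j^-$ and any algorithm within the cost bound $Q$ replaces $\Agg$ and $\Ver$.
\item[(b)] Except with probability $\eps$, every signer $j$ that does not abort satisfies
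\begin{equation}\label{eq:norel}
F_j^+\cap H_j\subseteq F_j^-.
\end{equation}
\item[(c)] Condition on a view $Z_j^-$ without an abort. For a fixed label $w$, hash input $z$ and expression $e$, each of these events has probability at most $3\delta_-/\delta_+$:
\begin{itemize}
\item[(P1)] $w$ is private at the time of $Z_j^-$;
\item[(P2)] $z$ lies in the final table $T_j$, but is not public in $Z_j^-$;
\item[(P3)] $e$ has the value of some label $w'$ of the final table $T_j$, but $e-X_{w'}\notin F_j^-$.
\end{itemize}
\end{enumerate}
\end{lemma}

Event (P3) includes the case that $w'$ is not public in $Z_j^-$. We prove the lemma through two claims. The first is the random-prefix argument, with dimension in the role that entropy plays in \cite{KW20}.

\begin{claim}\label{cl:prefix}
For each $j$, the probability that the process does not abort and \eqref{eq:norel} fails is at most $q/N$.
\end{claim}
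\begin{proof}
Let $K$ be the span of $\cL_0$ and the symbols of the labels of $T_j$ touched by $\KeyGen$. Run the process for all $N$ steps, and follow the intersection of $K$ with the space of forced expressions. This intersection only grows. It contains no nonzero element of $\cL_0$, so its dimension is at most $q$. It therefore grows during at most $q$ steps, and step $t$ is one of them with probability at most $q/N$.

It remains to show that $F_j^+\cap H_j\subseteq K$. A handle not touched by $\KeyGen$ has value $y_z$, for an input $z$ that neither $\KeyGen$ nor $T_0$ queried. This variable occurs neither in $\cL_0$ nor in the value of any other handle. So the handle has coefficient zero in every element of $H_j$ whose value is zero.
\end{proof}

The second claim says that a point which the signer is unlikely to have asked is also unlikely to be asked by the observer later.

\begin{claim}\label{cl:propagate}
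Condition on the view at any time after $R_j$ has been executed. Let $\pi$ be a fixed hash input or the value of a fixed expression, and suppose that $\pi$ is private with probability at most $\alpha$. Consider a subsequent period in which all saturations have threshold at least $\beta$. The probability that the entry for $\pi$ is created during this period is at most $\alpha/\beta+M\gamma$.
\end{claim}
\begin{proof}
Call a query under Rule 2 \emph{aimed} if it is a hash query or an evaluation whose point is certain to be $\pi$, given the current view. An aimed query turns $\pi$ from private to public with conditional probability at least $\beta$. This happens at most once, and only if $\pi$ was private at the start. Hence the expected number of aimed queries is at most $\alpha/\beta$.

If $\pi$ is a hash input, only an aimed query can create it. Suppose $\pi$ is the value of $e$. A hash query cannot create $\pi$, because all variables of $\pi$ are already in the table. If $\Eval(e')$ is not aimed, then $e-e'$ is unforced. Rule 1 did not apply at that moment, so $e-e'$ is zero with probability less than $\gamma$. There are at most $M$ such queries.
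\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:process}]
Part (b) follows from Claim~\ref{cl:prefix} and $nq/N\le\eps$.

For (c), the view $Z_j^-$ is $\delta_-$-saturated. So $w$, $z$ and the value of $e$ are each private with probability less than $\delta_-$. By Claim~\ref{cl:propagate}, the point $z$ or the value of $e$ is created later with probability at most $\delta_-/\delta_++M\gamma$. Finally, $e$ has the value of a public label $w'$ with $e-X_{w'}$ unforced with probability at most $M\gamma$. The sum of these bounds is at most $3\delta_-/\delta_+$.

For (a), we first bound the aborts. Imagine running $R_1,\ldots,R_n$ on the answers from which $T_0$ is drawn. Each query for $T_0$ finds a new point of these runs with probability at least $\delta_0$, so the expected number of queries is at most $nr/\delta_0$. In the same way, an observer makes at most $r/\delta_-$ queries under Rule 2 in expectation. Each of her tests succeeds with probability at least $\gamma$. A success raises the dimension of the forced space, which is at most $M$, so she makes at most $M/\gamma$ tests in expectation. By Markov's inequality, the probability of any abort is at most $3\eps$.

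Next we bound overlaps. If $T_j$ and $T_k$ share no hash input, then any value they share lies in $\cL_0$. Fix a point outside $T_0$ that is a hash input or lies in $\cL_0$. Apply Claim~\ref{cl:propagate} just before the public key is revealed, with $\alpha=\delta_0$ and $\beta=\delta_-$. The point lies in $T_j$ with probability at most $\delta_0+\delta_0/\delta_-+M\gamma$. The tables are independent given $t$ and $T_0$, so an overlap has probability at most
\[
n^2M\,(\delta_0+\delta_0/\delta_-+M\gamma)=O(\eps).
\]

With probability $1-O(Q^2/|S|)$, no label is repeated and no observer checks a label from another signer's table. When none of these events occurs, the independent processes coincide with processes that share one symbolic oracle. Lemma~\ref{lem:sym}, applied to the empty table and to the union of the tables, completes the proof. The argument does not depend on where the processes stop or on what is run afterwards.
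\end{proof}

\subsection{A Formal Execution of the Aggregator and the Verifier}

We next show that $\Agg$ and $\Ver$ can be run from the views alone.

Fix a saturated view $Z_j\in\{Z_j^-,Z_j^+\}$ for each signer, with forced space $F_j$. Assume that no point or label is public for two signers. Take the direct sum of $\cL_0$, the span of the symbols of all public labels, and the span of \emph{new variables} $y_z$, one for each hash input that is neither public nor in $T_0$. Let $\cW$ be the quotient of this space by $F_1+\cdots+F_n$, and call its elements \emph{classes}.

The \emph{$j$-part} of a combination is the sum of its terms in labels of $T_j$. A $j$-part is \emph{constant modulo $F_j$} if it is congruent to an element of $\cL_0$. If a combination is zero in $\cW$, then each of its $j$-parts is constant modulo $F_j$. Given the records, every class has a value, in which we regard the new variables as distinct from the variables of the tables.

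\begin{claim}\label{cl:product}
Condition on the views, and exclude from the following events all outcomes with an overlap. A fixed nonzero class has value zero with probability at most $\gamma$. A fixed label, a fixed hash input, or the value of a fixed class belongs to a private entry with probability at most $n\delta_+$.
\end{claim}
\begin{proof}
A class that involves a new variable has neither value zero nor the value of an entry, so assume it involves none. If all its parts are constant, then it equals an element of $\cL_0$, and the first statement is immediate. Otherwise some part $e_j$ is not constant. Condition on the records of the other signers, which determine the value $v$ of the remaining terms. Without an overlap, $e_j+v$ can vanish only if $v\in\cL_0$. In that case $e_j+v$ is an unforced expression, and Rule 1 bounds the probability by $\gamma$.

For the second statement, fix any $j$ and condition in the same way. The class can have the value of an entry of $T_j$ only if $v\in\cL_0$, and then Rule 2 bounds the probability by $\delta_+$. Rule 2 applies directly to labels and hash inputs. Sum over $j$.
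\end{proof}

From now on $\cW$ denotes the space built from $Z_1^+,\ldots,Z_n^+$. The \emph{formal execution} runs $\Agg$ and then $\Ver$ on a symbolic oracle that uses classes in place of values. Its initial table consists of $T_0$ and the public entries. It depends only on the views, the coins of the two algorithms, and fresh uniform answers.

\begin{lemma}\label{lem:formal}
Except with probability $O(\eps)$, the execution of $\Agg$ and $\Ver$ in the ideal experiment agrees with the formal execution, and touches no entry that is private in a view $Z_j^+$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sym}, we may replace the completion by the symbolic oracle. Give both executions the same coins and fresh answers. They agree until a query meets a private entry, or a computed class has the same value as a different class in the table. Given the views, the formal execution is independent of the records. By Claim~\ref{cl:product}, these events have total probability at most $2qn\delta_++2q(2q+M_*)\gamma=O(\eps)$.
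\end{proof}

\subsection{Short Advice Misses a Typical Signer}

Call signer $j$ \emph{clean} if, in the formal execution, every label of $T_j$ that $\Ver$ touches is anchored, and every hash input of $T_j$ that it touches is public in $Z_j^-$. There is no condition on what $\Agg$ touches.

\begin{lemma}\label{lem:clean}
Except with probability $O(\eps)$, at most $7L/\log\Gamma$ signers are not clean.
\end{lemma}

We fix the coins of $\Ver$ throughout the proof. Say that $\Ver$ \emph{holds} a label once the oracle has returned that label to it. A label is \emph{foreign} if $\Ver$ checks it before holding it, it is valid, and no execution of $\KeyGen$ by the $n$ signers touched it. Put $m=\lfloor L/\log(p/2q)\rfloor$. Since $p/2q\ge 2Q$, we have
\begin{equation}\label{eq:m}
m\log(2Q)\le L.
\end{equation}

\begin{claim}\label{cl:foreign}
Except with probability $O(\eps)$, there are at most $m$ foreign labels.
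\end{claim}
\begin{proof}
By Lemma~\ref{lem:process}(a), it suffices to consider the real oracle. Fix a string $U$, run the $n$ key generations, and then run $\Ver$ on $U$. Each label that is checked without having occurred before is valid with conditional probability at most $2/p$. So there are more than $m$ foreign labels with probability at most $(2q/p)^{m+1}\le2^{-L}$. There are fewer than $2^{s+1}$ strings $U$, and $2^{s+1-L}=\eps$.
\end{proof}

\paragraph{The decoder.}
We now simulate $\Ver$ while looking at as few records as possible. The decoder knows $t$, $T_0$ and all the views $Z_j^-$. It may \emph{open} a signer $j$, which gives it $V_j$. An entry is \emph{known} if it lies in $T_0$, is public in some $Z_j^-$, or lies in the table of an open signer.

The decoder receives a string $U$, a \emph{supply} of $q$ labels and $q$ hash strings, and a list of \emph{marks}. A mark is attached to one of the at most $q$ occurrences of labels and hash inputs in the run of $\Ver$. It is either \emph{paid} or \emph{free}.

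For each held label $w$, the decoder keeps a \emph{description} $E_w$. This is an affine combination of symbols of known labels, variables $y_z$, and auxiliary symbols $u_1,u_2,\ldots$. For a known label that is not held, put $E_w=X_w$. Labels of $T_0$ stand for their values. The decoder can \emph{evaluate} a $j$-part if $j$ is open, or if the part is constant modulo $F_j^-$. It answers queries as follows.

\begin{enumerate}
\item \emph{A check of a label $w$ that is not held.} A paid or free mark may name a signer, who is opened first. If $w$ is known, accept it with description $X_w$. Otherwise reject it, unless a free mark says to accept it with a new auxiliary symbol as its description.

\item \emph{A query $\Hash(z)$.} A paid mark may name a signer, who is opened first. Take $h(z)$ from the known entries or from an earlier answer if possible, and otherwise from the supply. If $z$ is known, let $E$ be the symbol of the label of $y_z$. Otherwise let $E=y_z$. Produce the output label by Step 3.

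\item \emph{An output label with description $E$.} For an evaluation, $E$ is the corresponding combination of the descriptions of its inputs.
\begin{itemize}
\item With no mark, look for a held or known label $w$ such that $E-E_w$ has no auxiliary symbol, all its parts can be evaluated, and its value is zero. Return $w$ if there is one. Otherwise return the next label of the supply.
\item A free mark points to a held label or to an entry of a table, with label $w$. In the latter case, open the owner of the table if there is one. Return $w$, solve $E=E_w$ for one auxiliary symbol, and eliminate that symbol everywhere.
\item A paid mark names a signer $j$. Evaluate all parts of $E$ except the $j$-part, obtaining an expression $e$ of signer $j$. Open $j$ and return the label that $T_j$ gives to the value of $e$.
\end{itemize}
A label that becomes held in this step gets the description $E$.
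\end{enumerate}

The decoder halts if an instruction cannot be carried out, or if a paid mark names a signer who is already open. A paid mark in Step 1, 2 or 3 is \emph{true} if event (P1), (P2) or (P3), respectively, holds for the named signer and the current $w$, $z$ or $e$.

When $\Ver$ runs on the completion, its \emph{own supply} lists, in order, the hash strings and output labels it receives that come neither from the tables nor from earlier in its run. We pad both lists to length $q$ with uniform entries.

\begin{claim}\label{cl:decode}
Suppose that the ideal experiment does not fail, that \eqref{eq:norel} holds for every signer, and that the conclusions of Lemma~\ref{lem:formal} and Claim~\ref{cl:foreign} hold. Then there is a list with at most $2m$ free marks, all of whose paid marks are true, with which the decoder reproduces the run of $\Ver$ from $U$ and its own supply. Every signer that is never opened is clean.
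\end{claim}
\begin{proof}
We choose the marks as the run proceeds, and let each auxiliary symbol stand for the class of the label that introduced it. We maintain two invariants. The description of a held label represents its class in $\cW$. For each unopened $k$, the $k$-parts of these descriptions involve only handles.

Consider a check of a valid label $w$ that is not held. If $w$ lies in no table, it is foreign, and a free mark introduces an auxiliary symbol. If $w$ is in the table of an unopened signer and is foreign, a free mark opens that signer. If it is in such a table and is not foreign, then that signer's $\KeyGen$ touched it. Either it is a handle, or (P1) holds and we use a paid mark. In all other cases $w$ is known and needs no mark. An invalid label is correctly rejected.

For a hash input in the table of an unopened signer, either (P2) holds and we use a paid mark, or the input is public in $Z_j^-$. In the latter case the output label is a handle.

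Now consider an output label $w$ with description $E$. The unmarked rule uses only true equations, so any label it finds is the right one. If $w$ is neither held nor in a table, the rule finds nothing and correctly uses the supply. Otherwise $E-E_w$ is zero in $\cW$, where $E_w=X_w$ if $w$ is not held. If this difference contains an auxiliary symbol, we use a free mark, opening the owner of $w$ if $w$ is not held.

Suppose the difference contains no auxiliary symbol. Each of its $k$-parts is constant modulo $F_k^+$. If $k$ is unopened and the $k$-part involves only handles, then \eqref{eq:norel} makes it constant modulo $F_k^-$. So the decoder can evaluate every part, except possibly the $j$-part when $w$ is not held and belongs to an unopened signer $j$. Outside this exceptional case, the unmarked rule finds $w$.

In the exceptional case, the other terms have a total value $v$ that the decoder can compute. It equals the value of $w$ minus that of the $j$-part of $E$. Since there is no overlap, $v\in\cL_0$. Thus $E$ reduces to an expression $e\in H_j$ with the same value as $w$. If $e-X_w\in F_j^-$, then the unmarked rule finds $w$, and $w$ is anchored. Otherwise (P3) holds and we use a paid mark.

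Both invariants are preserved in every case. Step 1 uses at most $m$ free marks. Step 3 uses at most $m$ as well, since each one eliminates an auxiliary symbol. Finally, the cases above show that $\Ver$ touches only anchored labels and public hash inputs of a signer who stays unopened.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Condition on $t$, $T_0$ and views $Z_j^-$ without an abort. Fix a string $U$ and a list with $k$ paid marks.

First fix the supply too. When the decoder reaches a paid mark for signer $j$, its state depends only on the records it has opened. These are independent of $V_j$. By Lemma~\ref{lem:process}(c), the probability that it reaches all $k$ paid marks and all are true is at most $(3\delta_-/\delta_+)^k=(nq\Gamma)^{-k}$.

Now give the decoder the supply that arises when $\Ver$ runs on the completion with the fixed string $U$. The aggregator plays no part in this experiment. Given the records and the history of the run, each new hash string is uniform. Each new label takes any particular value with probability at most $1/(|S|-2Q)$. So, given the records, each supply has at most $(1-2Q/|S|)^{-q}\le2$ times its uniform probability. Averaging over supplies gives the bound $2(nq\Gamma)^{-k}$, where we discard outcomes in which the experiment fails.

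A paid mark is specified by a position and a signer, so there are at most $nq$ choices for it. There are at most $Q$ choices for a free mark. Take a union bound over $U$ and over all lists with at most $2m$ free marks and at least $k_0=\lceil(3L+2)/\log\Gamma\rceil$ paid marks. By \eqref{eq:m}, the probability that one of them has all its paid marks true is at most
\[
2^{s+1}(2Q)^{2m}\sum_{k\ge k_0}(nq)^k\cdot2(nq\Gamma)^{-k}
\le 2^{s+3+2L}\,\Gamma^{-k_0}\le\eps .
\]
The hypotheses of Claim~\ref{cl:decode} hold with probability $1-O(\eps)$. Hence, with probability $1-O(\eps)$, the list it provides has fewer than $k_0$ paid marks. Each mark opens at most one signer. Since $Q\ge\Gamma$ and $L\ge1$, the number of opened signers is at most
\[
k_0-1+2m\le\frac{3L+2}{\log\Gamma}+\frac{2L}{\log\Gamma}\le\frac{7L}{\log\Gamma}.\qedhere
\]
\end{proof}

\subsection{A Cut-and-Paste Forgery}

The following lemma turns a clean signer into a forgery.

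\begin{lemma}\label{lem:forge}
Let $i\in[n]$ be uniform and independent of the ideal experiment. Let $\theta$ be the probability that the experiment does not fail, the formal execution accepts, and signer $i$ is clean and satisfies \eqref{eq:norel}. Then a forger of cost at most $Q$, requesting fewer than $N$ signatures, wins with probability at least $\theta-O(\eps)$.
\end{lemma}

\begin{proof}
The forger chooses $i$ and $t$, computes $T_0$, and treats the challenge key as that of signer $i$. She acts as its observer up to the view $Z_i^-$. This requires signatures on $m_{i,1},\ldots,m_{i,t-1}$ only. We may imagine that the challenger has silently signed the remaining messages too, since this does not affect the oracle. For every $j\ne i$, she runs both the signer and its observer up to $Z_j^+$.

Next, without any queries, she samples an \emph{impostor} record $V_i'$ from the ideal distribution of $V_i$ given $Z_i^-$. For the rest of the proof, $Z_i^+$, $F_i^+$, $H_i$, $\cW$ and cleanness refer to the impostor. She gives up if a process aborts, if the public entries of two signers share a point or a label, or if the impostor violates \eqref{eq:norel}.

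\medskip\noindent\emph{The linear map.}
Let $\cW^-$ be the space of classes built from $Z_i^-$ and the views $Z_j^+$, $j\ne i$. These are genuine views, so she can evaluate any class of $\cW^-$ on the real oracle once she has hashed the inputs of its new variables. Let $A\subseteq\cW$ be spanned by $H_i$, the public labels of the other signers, and the new variables of $\cW$.

By \eqref{eq:norel}, a combination of these generators that is zero in $\cW$ is also zero in $\cW^-$. The identity on the generators therefore defines a linear map $\varphi:A\to\cW^-$. Since $F_i^-\subseteq F_i^+$, there is also a natural map $\cW^-\to\cW$, and applying it after $\varphi$ gives the identity on $A$.

She extends $\varphi$ to $\cW$ by sending a basis of a complement of $A$ to independent uniform scalars. Observe that
\begin{equation}\label{eq:fix}
\varphi(X_w)=X_w\quad\text{if $w$ is in $T_0$, is public for some $j\ne i$, or is an anchored label of $i$.}
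\end{equation}

\medskip\noindent\emph{The attack.}
She runs the formal execution of $\Agg$ on the $t$-th signatures, using the impostor's signature for signer $i$. The fresh answers now come from the real oracle. For a new hash input $z$ she asks $\Hash(z)$, and for a new class $c$ she asks $\Eval(\varphi(c))$. She outputs the keys, the messages $m_{j,t}$ and the resulting string $U$.

\medskip\noindent\emph{Analysis.}
By Lemmas~\ref{lem:sym} and~\ref{lem:process}(a), we may assume that the genuine processes are independent and that all later queries go to the symbolic oracle started from their tables. This changes probabilities by $O(\eps)$. The impostor and the other signers then have exactly the joint distribution of the ideal experiment.

Consider a formal execution of $\Agg$ and $\Ver$ with uniform fresh answers. Given the genuine views, it is independent of the genuine records and of the random scalars in $\varphi$. We bound two events.

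The first is that a hash input it treats as new, or a label it rejects, is private in a genuine table. By Claim~\ref{cl:product}, this has probability at most $2qn\delta_+$.

The second is that, for some class $c$ it treats as new, $\varphi(c)$ has the value of an entry of $T_0$ or of a genuine table, or the value of $\varphi(c')$ for another such class $c'$. If $c\notin A$, the random scalars make each coincidence with an entry have probability at most $1/p$. The same holds for a coincidence with $\varphi(c')$ if $c-c'\notin A$.

If $c\in A$, then $\varphi(c)$ differs in $\cW^-$ from the class of every label that is public or in $T_0$. Otherwise the natural map would show that $c$ is not new. Likewise $\varphi(c)\ne\varphi(c')$ if $c-c'\in A$. Claim~\ref{cl:product} bounds each of these coincidences by $\gamma$, and a coincidence with a private entry by $n\delta_+$. Altogether, the two events have probability $O(\eps)$. So does a repetition among the genuine, impostor and fresh labels.

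Outside these events, every query made through $\varphi$ creates a new entry of the oracle. We may therefore couple its answer with the uniform answer of the formal execution. In particular, the forger outputs the same $U$ as the formal execution.

Suppose also that $i$ is clean. We show by induction on its queries that the real verifier follows the formal one, and that each label it holds has the value of $\varphi$ applied to that label's class. For labels created during the formal execution, this holds by construction. For labels in the initial table, it follows from cleanness and \eqref{eq:fix}. Linearity of $\varphi$ then gives the right answer to every evaluation. Each hash input that the verifier uses is new to the initial table or has a genuine entry there, so its answer is right too. Labels that the formal verifier rejects are absent from the genuine tables, and the real verifier also rejects them.

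Hence the real verifier accepts whenever the formal one does. The forger never requested $m_{i,t}$, so she wins.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the real experiment, $\Ver$ accepts with probability at least $\rho-O(\eps)$. By Lemmas~\ref{lem:process}(a) and~\ref{lem:formal}, the same bound holds for the formal execution. By Lemma~\ref{lem:process}(b), condition \eqref{eq:norel} fails with probability at most $\eps$. By Lemma~\ref{lem:clean}, a uniformly random signer is not clean with probability at most $7L/(n\log\Gamma)+O(\eps)$. Therefore
\[
\theta\ge\rho-O(\eps)-\frac{7L}{n\log\Gamma},
\]
and Lemma~\ref{lem:forge} gives the required forger.
\end{proof}

\section{Implications of the Lower Bound}

Varying $\Gamma$ gives a trade-off between length and security. In this section we assume correctness at least $0.9$, and a message space large enough to supply the $N=O(nq)$ messages per signer.

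\begin{corollary}\label{cor:concrete}
There is a constant $c>0$ with the following property. If $(2nq)^{1/c}\le Q_0\le p^{1/3}$ and no forger of cost $Q_0$ wins with probability $1/2$, then $s\ge c\,n\log Q_0$.
\end{corollary}
\begin{proof}
Take $\eps=1/(10C)$ and $\Gamma=Q_0^{1/(2C)}$. For small enough $c$ we have $nq/\eps\le\Gamma$, so $Q\le Q_0$ and $p\ge Q^2/\eps$. Theorem~\ref{thm:main} then gives $7(s+O(1))\ge0.3\,n\log\Gamma$. Since $\log Q_0\ge1/c$, the additive constant is absorbed when $c$ is small.
\end{proof}

Taking $Q_0=\min\{2^\lambda,p^{1/3}\}$ proves Theorem~\ref{thm:informal}. Taking $Q_0=\lambda^a$ for arbitrarily large constants $a$ gives the following.

\begin{corollary}
Let $n$ and $q$ be polynomial in $\lambda$, and let $p$ be superpolynomial. Every scheme that is secure against forgers of polynomial cost has $s=\omega(n\log\lambda)$.
\end{corollary}

A scheme that uses only a random oracle can be regarded as ignoring a group of very large order. Both corollaries therefore apply to hash-based signatures, with no condition on $p$.

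The bound is tight up to its constant. For $\log p=\Theta(\lambda)$, a Schnorr signature has $O(\lambda)$ bits and withstands $2^{\lambda}$ queries in this model \cite{Sho97,PS00}. Listing the $n$ signatures gives an aggregate of $O(n\lambda)$ bits.

\section{Discussion}

\paragraph{Extending the argument.}
Our theorem has three restrictions. First, labels are longer than necessary, since $|S|\ge p^2$. A black-box construction must work for such a group, and we supply hashing into the group separately. Still, the proof does not address schemes that rely on a dense encoding. Second, there is no trusted setup with secret coins, although public parameters derived from the hash function are covered. Third, a signature does not depend on the keys of the other signers. This is the standard syntax of aggregate signatures, but some definitions of multi-signatures are more liberal.

We use the last two restrictions to make the signers independent given the common table. Removing them would require a version of Lemma~\ref{lem:process} for signers who compute with each other's group elements. This suggests the following question:
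\begin{quote}
\centering
Does the $\Omega(n\lambda)$ bound persist when each signer sees all $n$ public keys before signing?
\end{quote}

\end{document}
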